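\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dive}{div}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}

\title{The generalized Ricci flow on solvmanifolds without the bracket flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fusi, Lafuente and Stanfield that invariant generalized Ricci flows on solvmanifolds are immortal. The derivative of the generalized scalar curvature is half the squared speed of the solution, so the Cauchy--Schwarz inequality confines the solution to a compact set on each finite time interval. The proof uses neither Courant algebroids nor a flow of brackets, and quotes only textbook formulas. It also gives explicit bounds for the solution, and the blow-up of the generalized scalar curvature at finite singular times on any Lie group.
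\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{generalized Ricci flow} couples Hamilton's Ricci flow to the heat equation for a closed $3$-form. It occurs in string theory, in generalized geometry and in the study of non-K\"ahler complex manifolds, see \cite{GFS21}. Given a manifold $M$ with a closed $3$-form $\bar H$, the unknowns are a Riemannian metric $g_t$ and a $2$-form $b_t$, and the equations read
\begin{equation}\label{eqn_GRF}
\begin{cases}
\frac{\partial}{\partial t} g_t = -2\Ric(g_t)+\frac12 H_t^2,\\[2pt]
\frac{\partial}{\partial t} b_t = -\dd^*_{g_t}H_t,
\end{cases}
\qquad H_t:=\bar H+\dd b_t,\qquad H_t^2(X,X):=|\iota_XH_t|^2_{g_t}.
\end{equation}

The purpose of this article is to give a direct proof of the following result of Fusi, Lafuente and Stanfield \cite[Theorem A]{FLS24}.

\begin{thmintro}\label{thm_A}
On a solvmanifold, the invariant solution of \eqref{eqn_GRF} with any given invariant initial data is defined for every $t\geq 0$.
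\end{thmintro}

As in \cite{FLS24}, a \emph{solvmanifold} is the quotient of a solvable Lie group $\G$ by a discrete subgroup $\Gamma$, and \emph{invariant} means that $\bar H$, $g_t$ and $b_t$ lift to left-invariant tensors on $\G$. The quotient need not be compact, and $\G$ need not be unimodular.

The pluriclosed flow of Streets and Tian is a gauged form of \eqref{eqn_GRF} \cite{ST13}. This leads to the following consequence, also due to \cite{FLS24}. Special cases had been obtained earlier, for instance in \cite{EFV15,Bol16,AL19}.

\begin{corintro}\label{cor_B}
On a solvmanifold with an invariant complex structure, the invariant pluriclosed flow starting at any invariant pluriclosed metric is defined for every $t\geq0$.
\end{corintro}

We now describe the method. The relevant quantity is the \emph{generalized scalar curvature}
\[
\mS_t:=\scal(g_t)-\tfrac1{12}|H_t|^2_{g_t},
\]
where $\scal$ is the Riemannian scalar curvature. For left-invariant data it depends on $t$ alone, and on a solvable group it is non-positive. Theorem \ref{thm_A} is therefore a consequence of the following estimate, which holds on every Lie group.

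\begin{thmintro}\label{thm_C}
Let $(g_t,b_t)$ be a left-invariant solution of \eqref{eqn_GRF} on a Lie group, with maximal interval $(T_-,T_+)\ni0$. Then $\mS_t$ is non-decreasing and, with $\ell(t):=\sqrt{2t(\mS_t-\mS_0)}$,
\begin{equation}\label{eqn_bounds}
e^{-\ell(t)}g_0\leq g_t\leq e^{\ell(t)}g_0,\qquad |b_t-b_0|_{g_0}\leq \ell(t)\,e^{\ell(t)}.
\end{equation}
In particular, if $T_\pm$ is finite, then $\mS_t\to\pm\infty$ as $t\to T_\pm$.
\end{thmintro}

The last assertion is \cite[Theorem 6.2]{FLS24}, and for the Ricci flow it is Lafuente's theorem \cite[Theorem 1.1]{Laf15}. Both are proved by passing to a \emph{bracket flow} in the sense of Lauret \cite{Lau13}. For \eqref{eqn_GRF}, this requires setting up the space of Dorfman brackets on $\ggo\oplus\ggo^*$ and an action of $\mathsf{GL}(\ggo)\ltimes\Lambda^2\ggo^*$ on it \cite[\S4]{FLS24}. One then defines a gauged flow of brackets, proves that it is equivalent to \eqref{eqn_GRF} \cite[\S5]{FLS24}, and estimates the norm of the bracket \cite[\S6]{FLS24}. The sequel \cite{FLS26} takes global existence from \cite{FLS24}. The recent preprint \cite{RDB26}, which we know only from excerpts, allows isotropy and again studies the existence time through a flow of Dorfman brackets.

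We avoid all of these steps by reading the evolution equation of $\mS$ as the energy identity
\[
2\,\tfrac{\dd}{\dd t}\mS_t=|\dot g_t|^2_{g_t}+|\dot b_t|^2_{g_t}.
\]
An upper bound for $\mS$ then bounds the length of the curve $(g_t,b_t)$ itself on finite intervals, and no second flow is needed.

The simplification consists in this shortcut, and the individual ingredients are known. The identity is the homogeneous case of a formula of Streets \cite[Proposition 1.1]{Str23}. The idea of combining it with the sign of the scalar curvature, and of passing from an $L^2$ to an $L^1$ bound in time, comes from \cite{Laf15,FLS24}. That an $L^1$ bound for $\dot g$ makes the metrics uniformly equivalent is Hamilton's \cite[Lemma 14.2]{Ham82}. The inequality $\scal\leq0$ on solvable groups goes back to Jensen \cite{Jen71} and Milnor \cite[Theorem 3.1]{Mil76}. In \cite{FLS24} both the identity and the inequality are quoted, whereas here they are proved.

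For other questions the bracket flow remains the main tool, notably for the convergence to solitons studied in \cite{FLS24,FLS26}, which we do not address. An earlier version of it for nilpotent groups is due to Paradiso \cite{Par21}. On compact semisimple groups, global existence in the Cartan class was recently obtained by Chen, Yu, Chen and Ni \cite{CYCN26}. They also work directly with tensors, using a proper energy built from Killing fields.

Section \ref{sec_prelim} fixes conventions and establishes the sign of the scalar curvature. Theorems \ref{thm_C} and \ref{thm_A} are proved in Section \ref{sec_global}, and Corollary \ref{cor_B} in Section \ref{sec_PCF}.

\section{Preliminaries on left-invariant metrics}\label{sec_prelim}

In this section we collect the standard facts that we use. Throughout, $\G$ is an $n$-dimensional Lie group with Lie algebra $\ggo$.

\subsection{Conventions}
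Indices refer to a $g$-orthonormal frame, repeated indices are summed, and $\nabla$ is the Levi-Civita connection. As in \cite{FLS24}, inner products of tensors are full contractions. Thus, for a $3$-form $H$ and a $2$-form $\beta$,
\[
|H|^2=H_{ijk}H_{ijk},\qquad H^2_{ij}=H_{ikl}H_{jkl},\qquad (\dd^*H)_{jk}=-\nabla_iH_{ijk},\qquad \la H,\dd\beta\ra=3H_{ijk}\nabla_i\beta_{jk}.
\]
We use the contracted Bianchi identity $\dive\Ric=\frac12\dd\scal$, and the first variation of the scalar curvature along a family of metrics with $\dot g=h$ \cite[Theorem 1.174]{Bes87}:
\begin{equation}\label{eqn_var}
\tfrac{\partial}{\partial t}\scal=-\nabla_i\nabla_i\tr h+\dive\dive h-\la\Ric,h\ra .
\end{equation}

\subsection{The invariant flow}
Fix a closed left-invariant $3$-form $\bar H$. The left-invariant pairs $(g,b)$ form the open subset
\[
\mM:=\{(g,b)\in\operatorname{Sym}^2\ggo^*\oplus\Lambda^2\ggo^* : g>0\}
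\]
of a finite-dimensional vector space. By Koszul's formula, the right-hand side of \eqref{eqn_GRF} is polynomial in $g$, $g^{-1}$ and $b$, so \eqref{eqn_GRF} is a smooth autonomous ODE on $\mM$. Each initial value thus determines a unique solution on a maximal interval $(T_-,T_+)$. If $T_\pm$ is finite, the solution leaves every compact subset of $\mM$ as $t\to T_\pm$.

If $\bar H$ and the initial value are lifted from a quotient by $\Gamma$, then by uniqueness the whole solution is $\Gamma$-invariant, and it descends to the quotient. It is therefore enough to work on $\G$.

\subsection{The scalar curvature of solvable groups}
Let $g$ be left-invariant, let $e_1,\dots,e_n$ be an orthonormal basis of $\ggo$, and put $c_{ij}^k:=g([e_i,e_j],e_k)$. Then, by \cite[Corollary 7.39]{Bes87},
\begin{equation}\label{eqn_scal}
\scal(g)=-\tfrac14\sum_{i,j,k}(c_{ij}^k)^2-\tfrac12\sum_{i,j,k}c_{ij}^kc_{ik}^j-\sum_i(\tr\ad_{e_i})^2 .
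\end{equation}

\begin{lem}[\cite{Jen71,Mil76}]\label{lem_sign}
If $\ggo$ is solvable, then $\scal(g)\leq0$ for every left-invariant metric $g$.
\end{lem}

\begin{proof}
Refine the derived series to a complete flag $0=\ggo_0\subset\dots\subset\ggo_n=\ggo$, so that $[\ggo_i,\ggo_i]\subset\ggo_{i-1}$. Choose the orthonormal basis with $e_i\in\ggo_i$. Then $c_{ij}^k=0$ unless $k<\max(i,j)$, and consequently $c_{ij}^kc_{ik}^j=0$ unless $j,k<i$. Since $c_{ij}^k=-c_{ji}^k$, formula \eqref{eqn_scal} gives
\[
\scal(g)\leq-\tfrac12\sum_i\sum_{j,k<i}\big((c_{ij}^k)^2+c_{ij}^kc_{ik}^j\big)=-\tfrac14\sum_i\sum_{j,k<i}\big(c_{ij}^k+c_{ik}^j\big)^2\leq0.\qedhere
\]
\end{proof}

\section{Global existence on solvmanifolds}\label{sec_global}

We begin with the energy identity. The computation is that of \cite{Str23}, shortened by the fact that left-invariant functions are constant.

\begin{lem}\label{lem_energy}
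Along a left-invariant solution of \eqref{eqn_GRF} on any Lie group,
\[
2\,\tfrac{\dd}{\dd t}\mS_t=|\dot g_t|^2_{g_t}+|\dot b_t|^2_{g_t}.
\]
\end{lem}

\begin{proof}
Write $H=H_t$, $h=\dot g$ and $\beta=\dot b$, so that $h=-2\Ric+\frac12H^2$ and $\beta_{jk}=\nabla_iH_{ijk}$. Define a $1$-form $V$ by $V_i:=H_{ijk}\beta_{jk}$. The functions $\scal$, $|H|^2$ and $\tr h$ are constant on $\G$.

As $H$ is closed, we have $\nabla_iH_{jkl}=\nabla_jH_{ikl}+\nabla_kH_{ilj}+\nabla_lH_{ijk}$. Contracting with $H_{jkl}$ gives
\[
3H_{jkl}\nabla_jH_{ikl}=\tfrac12\nabla_i|H|^2=0,
\]
and hence $(\dive H^2)_i=H_{ikl}\nabla_jH_{jkl}=V_i$. Since also $\dive\Ric=\frac12\dd\scal=0$, we get $\dive h=\frac12V$, and \eqref{eqn_var} becomes
\begin{equation}\label{eqn_dR}
\tfrac{\dd}{\dd t}\scal=-\la\Ric,h\ra+\tfrac12\dive V.
\end{equation}
Next, $\dot H=\dd\beta$, and $\la H,\dd\beta\ra=3H_{ijk}\nabla_i\beta_{jk}=3(\dive V-|\beta|^2)$ by the Leibniz rule. As $|H|^2$ contains three factors $g^{-1}$,
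\begin{equation}\label{eqn_dH}
\tfrac1{12}\tfrac{\dd}{\dd t}|H|^2=-\tfrac14\la H^2,h\ra+\tfrac16\la H,\dd\beta\ra=-\tfrac14\la H^2,h\ra+\tfrac12\dive V-\tfrac12|\beta|^2.
\end{equation}
When we subtract \eqref{eqn_dH} from \eqref{eqn_dR} the divergences cancel, leaving
\[
\tfrac{\dd}{\dd t}\mS=\la-\Ric+\tfrac14H^2,h\ra+\tfrac12|\beta|^2=\tfrac12|h|^2+\tfrac12|\beta|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_C}]
By Lemma \ref{lem_energy}, $\mS$ is non-decreasing. Fix $t$, write $\ell=\ell(t)$, and let $I$ be the closed interval between $0$ and $t$. The same lemma and the Cauchy--Schwarz inequality give
\[
\int_I\big(|\dot g_s|^2_{g_s}+|\dot b_s|^2_{g_s}\big)^{1/2}\,\dd s\leq\sqrt{|t|}\,\sqrt{2|\mS_t-\mS_0|}=\ell .
\]
For $0\neq X\in\ggo$ we have $\big|\frac{\dd}{\dd s}\log g_s(X,X)\big|\leq|\dot g_s|_{g_s}$. Integrating, we find $e^{-\ell}g_0\leq g_s\leq e^{\ell}g_0$ for all $s\in I$. It follows that $|\dot b_s|_{g_0}\leq e^{\ell}|\dot b_s|_{g_s}$ on $I$, and a second integration gives $|b_t-b_0|_{g_0}\leq\ell e^{\ell}$. This proves \eqref{eqn_bounds}.

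As long as $\ell(t)$ stays bounded, \eqref{eqn_bounds} keeps the solution in a compact subset of $\mM$. So if $T_\pm$ is finite, then $\ell(t)$, and with it $\mS_t$, is unbounded as $t\to T_\pm$. By monotonicity, $\mS_t\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_A}]
By Lemma \ref{lem_sign}, $\mS_t\leq\scal(g_t)\leq0$ for all $t$. Hence $T_+=\infty$ by Theorem \ref{thm_C}.
\end{proof}

\begin{remark}
On a solvable group we have $\ell(t)\leq\sqrt{2|\mS_0|\,t}$ for $t\geq0$. Thus \eqref{eqn_bounds} controls the solution in a fixed left-invariant frame, with constants that depend only on $\mS_0$ and $t$.
\end{remark}

\begin{remark}
The proofs of Lemma \ref{lem_energy} and Theorem \ref{thm_C} use only that invariant tensors are determined by their values at one point. With $\ggo$ replaced by a tangent space, they apply unchanged to invariant solutions on any homogeneous space, which is the setting of \cite{RDB26}.
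\end{remark}

\section{Consequences for the pluriclosed flow}\label{sec_PCF}

In this section we deduce Corollary \ref{cor_B} from Theorem \ref{thm_A} by a change of gauge, as is done in \cite[\S9]{FLS24}. A Hermitian structure $(g,J)$ with fundamental form $\omega$ is \emph{pluriclosed} if $H:=\dd^c\omega$ is closed. The \emph{pluriclosed flow} is $\dot\omega=-(\rho^B)^{1,1}$, where $\rho^B$ is the Ricci form of the Bismut connection. For left-invariant data it is a smooth ODE on the cone of positive elements in the vector space of left-invariant, $\dd\dd^c$-closed real $(1,1)$-forms.

We denote by $Z$ the \emph{Lee vector field}, the metric dual of the $\omega$-trace of $\dd\omega$. For left-invariant structures, $Z\in\ggo$ depends polynomially on $g$, $g^{-1}$ and $J$. We need the following local identities.

\begin{thm}[{\cite[Propositions 6.3 and 6.4]{ST13}}]\label{thm_ST}
After a constant rescaling of time, a family of pluriclosed metrics solving the pluriclosed flow satisfies
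\[
\dot g=-2\Ric+\tfrac12H^2-\mathcal L_Zg,\qquad \dot H=-\dd\dd^*H-\mathcal L_ZH .
\]
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor_B}]
Suppose that a left-invariant solution $g_t$ on $(\G,J)$ has a finite maximal time $T$. Define automorphisms $A_t$ of $\ggo$, for $t\in[0,T)$, by the linear ODE $\dot A=-\ad_{Z}\circ A$ with $A_0=\operatorname{Id}$, and set
\[
\tilde g:=A^*g,\qquad \tilde H:=A^*H,\qquad \tilde J:=A^{-1}JA,\qquad \tilde Z:=A^{-1}Z .
\]
For a family $\tau$ of left-invariant covariant tensors we have $\frac{\dd}{\dd t}A^*\tau=A^*(\dot\tau+\mathcal L_Z\tau)$. So by Theorem \ref{thm_ST}, the metrics $\tilde g_t$ and the forms $b_t:=-\int_0^t\dd^*_{\tilde g_s}\tilde H_s\,\dd s$ solve \eqref{eqn_GRF} with $\bar H=H_0$. By Theorem \ref{thm_A}, the metrics $\tilde g_t$, $t\in[0,T)$, are uniformly equivalent to $g_0$.

Now $\tilde J$ is $\tilde g$-orthogonal, hence bounded on $[0,T)$. Therefore $\tilde Z$, the Lee vector field of $(\tilde g,\tilde J)$, is bounded as well. Since $\dot A=-A\circ\ad_{\tilde Z}$ and $\frac{\dd}{\dd t}A^{-1}=\ad_{\tilde Z}\circ A^{-1}$, Gr\"onwall's inequality bounds $A$ and $A^{-1}$ on $[0,T)$. Thus the metrics $g_t=(A_t^{-1})^*\tilde g_t$ are also uniformly equivalent to $g_0$. They stay in a compact subset of the cone of left-invariant pluriclosed metrics, which contradicts the maximality of $T$.
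\end{proof}

\end{document}
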